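# A short proof of Lerario's bound for intersections of real quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerario bounded the total Betti number of an intersection of real quadrics by the Betti numbers of the corank loci of the linear system, after putting the system in general position. We give a short proof of the strongest form of his inequality, using only textbook topology. The proof shows that general position is unnecessary. We also derive the estimate $O(n)^{k-1}$ and give an explicit example showing that its exponent is sharp.

## 1. Known results and what is new

Cohomology has coefficients in $\mathbb Z_2$, and $b(Y)=\dim H^*(Y)$. Let $n\ge1$ and $k\ge 2$; the case $k=1$ is treated at the end of §3. Let $q=(q_1,\dots,q_k)$ be quadratic forms on $\mathbb R^{n+1}$, with common zero set $X\subset\mathbb{RP}^n$. Write $S=S^{k-1}$ and $\omega q=\sum\omega_iq_i$.

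For a positive definite form $p$ and $\varepsilon\ge0$, put
$$
f_\varepsilon(\omega)=\omega q-\varepsilon p,\qquad
\Sigma^{(r)}_\varepsilon=\{\omega\in S:\dim\ker f_\varepsilon(\omega)\ge r\}.
$$
Let $\mu$ and $\nu$ be the maximum and minimum on $S$ of the negative inertia index of $f_\varepsilon$.

**Known results.** Agrachev [A] introduced a spectral sequence for the homology of a nonsingular $X$, and Agrachev and Lerario [AL] extended it to all $X$. Barvinok's work [Ba] gives $b(X)\le n^{O(k)}$, and that of Basu and Kettner [BK] gives $O(n)^{2k+2}$.

Lerario's main theorem [L, Theorem 11] states that, for a suitable $p$ and all small $\varepsilon>0$, the map $f_\varepsilon$ is transversal to the corank strata and
$$
b(X)\le n+1-2(\mu-\nu)+\frac12\sum_{r\ge1}b\big(\Sigma_\varepsilon^{(r)}\big).\tag{1}
$$
For a *generic* linear system $W=\operatorname{span}(q_1,\dots,q_k)$, he deduces [L, Theorem 13] that
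$$
b(X)\le b(\mathbb{RP}^n)+\frac12\sum_{r\ge1}b\big(\Sigma_W^{(r)}\big),
\qquad \Sigma_W^{(r)}=\{h\in W\setminus 0:\dim\ker h\ge r\}.\tag{2}
$$
He also deduces $b(X)\le O(n)^{k-1}$ for every $X$ [L, Theorem 15]. Basu and Rizzie [BR] later obtained refined numerical bounds using infinitesimal perturbations and Smith's inequality. I know of no proof of (1) or (2) other than Lerario's.

**Results of this paper.**

**Theorem A.** *For every $q$ and every positive definite $p$, inequality (1) holds for all sufficiently small $\varepsilon\ge0$, including $\varepsilon=0$. In particular, (2) holds for every $W$.*

The remaining assertions of Lerario's three theorems, and the sharpness of the exponent, are collected in the next statement. The proof of Theorem A does not use them.

**Theorem B.**

1. *For every $q$ there is a positive definite $p$ such that, for all small $\varepsilon>0$, the map $f_\varepsilon$ on $S$ is transversal to all corank strata. The same holds at $\varepsilon=0$ for generic $q$. In both cases, for $r\ge1$, the algebraic set $\Sigma_\varepsilon^{(r)}$ is empty or has codimension $\binom{r+1}2$ in $S$, and its singular locus is $\Sigma_\varepsilon^{(r+1)}$. In particular, it is empty when $\binom{r+1}2\ge k$.*
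2. *For every $q$, we have $b(X)\le n+1+\frac{\sqrt{2k}}4(4n+4)^{k-1}=O(n)^{k-1}$.*
3. *For some $q$, we have $b(X)\ge 2^{k-1}\binom{\lfloor (n+1)/2\rfloor}{k-1}-2$. Thus the exponent $k-1$ is sharp.*

What is new is the proof of Theorem A and the removal of all genericity assumptions from (1) and (2).

**Why the proof is simpler.** Lerario starts from the spectral sequence of [AL]. He uses transversality and a local normal form to show that the sublevel sets of the index are topological manifolds with boundary. He passes to their boundaries using collars, and then analyses how these boundaries intersect. Hardt's triviality theorem and Thom's isotopy lemma control the perturbation.

We replace the boundaries by the level sets $C_j=\{\lambda_j=\varepsilon\}$ of the ordered eigenvalues of $\omega q$. However singular these sets are, they have two properties:

- The complement of $C_j$ is the disjoint union of its two open sides. With Alexander duality, this gives the factor $\frac12$.
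- The corank of $f_\varepsilon(\omega)$ is the number of sets $C_j$ containing $\omega$. With Mayer–Vietoris, this gives the sum over $r$.

All the regularity arguments therefore disappear. We also prove the input needed from [AL] directly, with no regularization.

## 2. Standard tools

Put $\beta(Y)=\dim\widetilde H^*(Y)$. Thus $\beta(Y)=b(Y)-1$ if $Y\neq\emptyset$, and $\beta(\emptyset)=\beta(S)=1$. Compact semialgebraic sets $A,B\subset S$ are subcomplexes of a common triangulation of $S$ [BCR, §9.2]. Hence the following facts apply to them [H].

- **Mayer–Vietoris.** $b(A)+b(B)\le b(A\cup B)+b(A\cap B)$.
- **Alexander duality.** $\beta(A)=\beta(S\setminus A)$.
- **Neighbourhood retraction.** $A$ is a retract of an open neighbourhood in $S$, which is empty if $A$ is.

We also use the **Leray spectral sequence** with compact supports [G, II.4.17]. For a proper map $\pi:K\to Y$ of locally compact semialgebraic sets, the sheaf $R^j\pi_*\mathbb Z_2$ has stalks $H^j(\pi^{-1}(y))$, and
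$$
\dim H_c^*(K)\le\sum_j\dim H_c^*(Y;R^j\pi_*\mathbb Z_2).
$$

## 3. Proof of Theorem A

Choose coordinates in which $p=|x|^2$. Let $\lambda_0(\omega)\le\dots\le\lambda_n(\omega)$ be the eigenvalues of $\omega q$. They are continuous, semialgebraic and positively homogeneous on $\mathbb R^k$. Put
$$A_j=\{\omega\in S:\lambda_j(\omega)\le0\}.$$

The first lemma is equivalent to the rank inequality given by [AL, Theorem A]. The idea of projecting an incidence set in two ways is Agrachev's.

**Lemma 1.** $b(X)\le\sum_{j=0}^n\beta(A_j)$.

*Proof.* Consider the closed set
$$K=\{(\omega,[x])\in\mathbb R^k\times\mathbb{RP}^n:\langle\omega,q(x)\rangle\le0\}.$$

First project to $\mathbb{RP}^n$. The part of $K$ over $X$ is $\mathbb R^k\times X$. Over $[x]\notin X$, the points of the fibre are uniquely written as $\omega=\eta-t\,q(x)/|q(x)|$, with $\eta\perp q(x)$ and $t\ge0$. So the rest of $K$ is a product with $[0,\infty)$, and its compactly supported cohomology vanishes. Therefore
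$$H^*_c(K)\cong H_c^*(\mathbb R^k\times X)\cong H^{*-k}(X).$$

Now take the proper projection $\pi:K\to\mathbb R^k$. In an orthonormal eigenbasis of $\omega q$, the fibre over $\omega$ is $\{[x]:\sum\lambda_ix_i^2\le0\}$. Shrinking the coordinates with $\lambda_i>0$ to zero deformation retracts it onto the projective subspace spanned by the eigenvectors with $\lambda_i\le0$. So the fibre has $H^j=0$ unless $\omega$ lies in the closed cone
$$\widehat A_j=\{\omega\in\mathbb R^k:\lambda_j(\omega)\le0\}.$$
For $\omega\in\widehat A_j$, restriction from $H^j(\mathbb{RP}^n)=\mathbb Z_2$ to the fibre is an isomorphism. Hence $R^j\pi_*\mathbb Z_2$ is the constant sheaf on $\widehat A_j$, extended by zero.

The one-point compactification of $\widehat A_j$ is the suspension of $A_j$, which is $S^0$ if $A_j=\emptyset$. Thus $\dim H_c^*(\widehat A_j)=\beta(A_j)$, and the Leray inequality gives the result. ∎

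The second lemma is the usual uncrossing inequality for supermodular set functions (compare [Lo]). It takes the place of Lerario's Mayer–Vietoris computation.

**Lemma 2.** *Let $C_0,\dots,C_n\subset S$ be compact semialgebraic sets, and let $D_r$ be the set of points lying in at least $r$ of them. Then $\sum_jb(C_j)\le\sum_{r\ge1}b(D_r)$.*

*Proof.* Add the sets one at a time, starting from the empty family. Adding $C$ replaces $D_r$ by $D_r'=D_r\cup(C\cap D_{r-1})$, where $D_0=S$. The two pieces meet in $C\cap D_r$, so
$$b(D'_r)-b(D_r)\ge b(C\cap D_{r-1})-b(C\cap D_r).$$
Summed over $r\ge1$, the right side telescopes to $b(C)$. ∎

*Proof of Theorem A.* For each $j$, partition $S$ into
$$U_j=\{\lambda_j>\varepsilon\},\qquad C_j=\{\lambda_j=\varepsilon\},\qquad V_j=\{\lambda_j<\varepsilon\}.$$

**Step 1. Each side bounds $b(X)$.** For small $\varepsilon\ge0$,
$$b(X)\le\sum_j\beta(U_j)\qquad\text{and}\qquad b(X)\le\sum_j\beta(V_j).\tag{3}$$

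If $\varepsilon=0$, duality gives $\beta(U_j)=\beta(A_j)$, and the antipodal map carries $U_j$ onto $V_{n-j}$.

If $\varepsilon>0$ is small, then by compactness $S\setminus U_j$ lies in a neighbourhood retracting onto $A_j$. Since $A_j\subset V_j\subset S\setminus U_j$, the set $A_j$ is a retract of both larger sets. Hence $\beta(A_j)\le\beta(V_j)$ and $\beta(A_j)\le\beta(S\setminus U_j)=\beta(U_j)$.

In both cases (3) follows from Lemma 1.

**Step 2. The two sides together are dual to $C_j$.** Call a subset of $S$ *trivial* if it is $\emptyset$ or $S$. Let $e_j\in\{0,1,2\}$ count the nontrivial sets among $U_j$ and $V_j$. Then
$$\beta(U_j)+\beta(V_j)\le b(C_j)+2-2e_j.\tag{4}$$

Indeed, if $C_j$ is trivial, then so are $U_j$ and $V_j$, because $S$ is connected. The left side is then $2$, and $e_j=0$.

If $C_j$ is nontrivial, duality gives $b(U_j)+b(V_j)=b(S\setminus C_j)=b(C_j)$. We have $\beta=b-1$ for the $e_j$ nonempty sides and $\beta=b+1$ for the $2-e_j$ empty ones. So (4) is an equality.

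**Step 3. We have $\sum_j e_j=2(\mu-\nu)$.** The set $V_j$ is where $f_\varepsilon$ has negative index greater than $j$. It is therefore nontrivial exactly when $\nu\le j<\mu$.

Equally many of the $U_j$ are nontrivial. For $\varepsilon=0$ this follows from the antipodal map. A small $\varepsilon>0$ differs from all the numbers $\min_S\lambda_j$ and $\max_S\lambda_j$. Then each of $U_j$ and $V_j$ is nontrivial exactly when $\min_S\lambda_j<\varepsilon<\max_S\lambda_j$.

**Conclusion.** Add the two inequalities (3) and apply Steps 2 and 3:
$$2b(X)\le2(n+1)-4(\mu-\nu)+\sum_jb(C_j).$$
The points lying in at least $r$ of the $C_j$ form exactly $\Sigma_\varepsilon^{(r)}$. Lemma 2 now gives (1).

For (2), take $q_1,\dots,q_k$ to be a basis of $W$ and set $\varepsilon=0$. Then $\Sigma_W^{(r)}\cong\Sigma_0^{(r)}\times(0,\infty)$ and $b(\mathbb{RP}^n)=n+1$. The case $W=0$ is trivial, and Remark 1 covers $\dim W=1$. ∎

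**Remark 1 ($k=1$).** Lemma 1 also holds for $k=1$. Since $\beta\le1$ on subsets of $S^0$, it gives $b(X)\le n+1$. This implies (2), and also (1) without the term $-2(\mu-\nu)$. That term requires $k\ge2$, a restriction left implicit in [L]: for one positive definite form, the right side of (1) is negative.

**Remark 2.** The Gysin sequence of the antipodal double cover gives $b(\Sigma_W^{(r)})\le2b(\mathbb P\Sigma_W^{(r)})$. So Lerario's projective inequality $b(X)\le n+1+\sum_{r\ge1}b(\mathbb P\Sigma_W^{(r)})$ also holds for every $W$.

## 4. Proof of Theorem B

**Part 1.** This is the standard Sard argument, as in [AL] and [L]. Let $\mathcal Q$ be the space of quadratic forms, and let $N_s\subset\mathcal Q$ be the set of forms of corank $s$. Near a point of $N_s$, in a suitable basis, forms have matrices
$$\begin{pmatrix}M&B\\B^T&D\end{pmatrix},\qquad M\text{ invertible},\quad D\in\operatorname{Sym}_s.$$
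The Schur complement $\sigma=D-B^TM^{-1}B$ is a submersion to $\operatorname{Sym}_s$ that preserves corank. Locally $N_s=\sigma^{-1}(0)$, so $N_s$ is a semialgebraic manifold of codimension $\binom{s+1}2$.

The map $f_\varepsilon$ is transversal to $N_s$ exactly when $\varepsilon p$ is a regular value of
$$S\times N_s\to\mathcal Q,\qquad(\omega,h)\mapsto\omega q-h.$$
By the semialgebraic Sard theorem [BCR, §9.6], the critical values of these finitely many maps lie in the zero set of a nonzero polynomial $F$. Choose a positive definite $p$ with $F(p)\ne0$. Then $F(\varepsilon p)\neq0$ for all but finitely many $\varepsilon$.

At $\varepsilon=0$, transversality for generic $q$ follows from the parametric transversality theorem, since $(\omega,q)\mapsto\omega q$ is a submersion $S\times\mathcal Q^k\to\mathcal Q$.

The set $\Sigma_\varepsilon^{(r)}$ is cut out by minors, so it is algebraic. At a point of corank $s\ge r$, transversality makes $\sigma\circ f_\varepsilon$ a submersion. Near that point, $\Sigma_\varepsilon^{(r)}$ is therefore the product of a Euclidean space with the cone
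$$\{D\in\operatorname{Sym}_s:\dim\ker D\ge r\},$$
which has codimension $\binom{r+1}2$. For $s=r$, the cone is a point. For $s>r$, it is a proper subset containing all matrices of rank one. These span $\operatorname{Sym}_s$, so the cone is singular at $0$. ∎

**Part 2.** We use Milnor's bound [M]: a subset of $\mathbb R^m$ defined by polynomial equations of degree at most $d$ has total Betti number at most $d(2d-1)^{m-1}$.

Take $p$ and a small $\varepsilon>0$ as in Part 1. Project $S$ stereographically from a point outside $\Sigma_\varepsilon^{(1)}$. Up to a rotation, the inverse map is
$$\omega(y)=\frac{(2y,\ |y|^2-1)}{|y|^2+1},\qquad y\in\mathbb R^{k-1}.$$
The matrix of $(|y|^2+1)f_\varepsilon(\omega(y))$ has polynomial entries of degree at most $2$. Each nonempty $\Sigma_\varepsilon^{(r)}$ is homeomorphic to the zero set of its minors of order $n+2-r$, and these have degree at most $2n+2$. Milnor's bound gives
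$$b(\Sigma_\varepsilon^{(r)})\le\tfrac12(4n+4)^{k-1}.$$
By Part 1, fewer than $\sqrt{2k}$ of these sets are nonempty. Now apply Theorem A. ∎

We have not optimized the constant in $O(n)^{k-1}$. The longer computation in [L, Proposition 14] gives a smaller leading coefficient.

**Part 3.** In [L], sharpness is deduced from the existence of maximal real complete intersections. An explicit example suffices.

Put $m=\lfloor(n+1)/2\rfloor$ and $m'=n+1-m$. For $(x,y)\in\mathbb R^m\times\mathbb R^{m'}$, let
$$q_i(x,y)=\sum_{j=1}^mj^{\,i-1}x_jy_j,\qquad i=1,\dots,k.$$
The part of $X$ with $x=0$ is $\mathbb{RP}^{m'-1}$. Project the rest to $[x]\in\mathbb{RP}^{m-1}$.

The points $[x]$ with exactly $s$ nonzero coordinates form $2^{s-1}\binom ms$ open cells of dimension $s-1$. Over each cell, the equations are linear in $y$ and have rank $\min(s,k)$, by the Vandermonde determinant. Additivity of the compactly supported Euler characteristic gives
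$$\chi(X)=\chi(\mathbb{RP}^{m'-1})+\sum_{s=1}^m(-1)^{s-1+m'-\min(s,k)}\,2^{s-1}\binom ms .$$

With $k$ in place of $\min(s,k)$, the sum would be $\pm\chi(\mathbb{RP}^{m-1})$. That replacement reverses the signs of exactly the terms with $s<k$ and $k-s$ odd, and these terms all have sign $(-1)^{m'-1}$. Hence
$$\chi(X)=\chi(\mathbb{RP}^{m'-1})\pm\chi(\mathbb{RP}^{m-1})+(-1)^{m'-1}\sum_{\substack{1\le s<k\\k-s\text{ odd}}}2^s\binom ms .$$
The first two terms have absolute value at most $1$. Keeping only $s=k-1$ in the last sum gives
$$b(X)\ge|\chi(X)|\ge2^{k-1}\binom m{k-1}-2.$$
For fixed $k$, the right side is asymptotic to $n^{k-1}/(k-1)!$. ∎
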